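# On the Cardy–Verlinde Formula in the Presence of Extra Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Cardy–Verlinde formula is examined for an $(n+1)$-dimensional conformal field theory dual to a compactification $AdS_{n+2}\times X$. We consider all regular static black holes that have the symmetry of the boundary sphere and obey the null energy condition. Their hair, horizon topology and dependence on $X$ are arbitrary. We prove that the Casimir energy is positive, and that the Cardy–Verlinde expression bounds the entropy whenever the Casimir energy is below a fraction of the total energy that depends on $n$ alone. Only the uniform Schwarzschild–AdS black hole saturates the bound. This black hole also has the largest entropy at large energy and the least free energy at high temperature. A weaker explicit bound holds at all energies, and for $n=3$ Verlinde's Bekenstein bound holds to within a factor $9/8$.

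## 1. Introduction

The thermodynamics of a conformal field theory (CFT) on a sphere $S^n$ of radius $R$ and volume $V$ is not extensive. Verlinde [1] measured the failure by the Casimir energy

$$E_C=n(E+pV-TS), \tag{1}$$

and found that a CFT with an AdS dual has entropy

$$S=\frac{2\pi R}{n}\sqrt{E_C(2E-E_C)}. \tag{2}$$

For $n=1$ this is Cardy's formula [2]. The Friedmann equation of a closed universe has the same form, which allowed him to deduce the Hubble entropy bound from a bound on $E_C$. For a general CFT he obtained (2) with $n$ replaced by a constant $\sqrt{ab}$. He conjectured $ab\ge n^2$, so that $S$ never exceeds the Bekenstein entropy $S_B=2\pi ER/n$.

Equation (2) comes from evaluating a single solution, the Schwarzschild–AdS black hole [3]. Actual duals are ten- or eleven-dimensional and contain many others. In $AdS_5\times S^5$ there are black holes that are lumpy or localized on $S^5$, and the localized ones have more entropy at low energy [4]. Scalar models have hairy black branes at every temperature [5]. Thus (2) gives the entropy of the CFT only if no such solution dominates. In the full supergravity, the evidence for this has been the inspection of known solutions.

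The main result of this paper is that (2) is the extremal case of an inequality. Let $n\ge2$, and take any black hole in the class defined in section 2.1. Then:

**(i)** At every energy, $E_C>0$ and

$$S\le\frac{2\pi R}{n}\sqrt{E_C\Big(2E-\frac{2}{n+1}E_C\Big)}. \tag{3}$$

**(ii)** There is a number $\theta_n>0$, depending only on $n$, such that

$$S\le\frac{2\pi R}{n}\sqrt{E_C(2E-E_C)}\qquad\text{for}\quad E_C\le\theta_nE. \tag{4}$$

Equality holds only for the uniform Schwarzschild–AdS black hole.

**(iii)** Above a value of $TR$ that depends only on $n$, the uniform black hole has the least free energy in the class, and the largest entropy at its energy.

Small $E_C/E$ is the high-temperature regime considered in [1], so (4) proves $ab\ge n^2$ for all these states. Some holographic hypothesis is needed, since free fields violate Verlinde's Bekenstein bound [6].

Formula (2) and the Bekenstein bound have been tested on many explicit solutions [7]. The closest general result is due to Xiao and Yang [8]. They derived the AdS Penrose inequality from the null energy condition for static metrics that depend on one radial coordinate. Kusuki and Tang [9] gave a planar version for Einstein–scalar gravity. Penrose inequalities for non-static data are known for scalar theories with a superpotential or with positive energy [10], and without symmetry in $AdS_4$ under the dominant energy condition [11]. These results concern the $(n+2)$-dimensional theory and do not apply to horizons that depend freely on $X$. Engelhardt and Horowitz [12] allow such dependence, but express their bound through the dominant static black hole without determining it.

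Section 2 sets up the geometry. Statement (i) is derived in section 3, and (ii) and (iii) in section 4. Section 5 treats the cosmological bounds.

## 2. Light sheets in a static black hole

We set $R=1$ until section 5 and write $N=n+1$.

### 2.1. The class of states

The vacuum is a possibly warped product with a smooth compact connected space $X$, which may be a point:

$$ds^2=\frac{\ell(y)^2}{z^2}\Big(-w\,dt^2+\frac{dz^2}{w}+d\Omega_n^2\Big)+ds_X^2,\qquad w=1+z^2. \tag{5}$$

The *uniform black hole* of radius $r$ is (5) with $w=1+z^2-(r^N+r^{n-1})z^N$. Its entropy is $S_0r^n$, where $S_0={\rm Vol}(S^n)\int_X\ell^n/4G_D$ and $G_D$ is the bulk Newton constant.

The states we consider are static, homogeneous and isotropic on the boundary. Their metric is

$$ds^2=-\alpha^2dt^2+\rho^2d\Omega_n^2+ds^2_{\rm base},\qquad w\equiv\alpha^2/\rho^2, \tag{6}$$

with $\alpha$ and $\rho$ functions on the base, which need have no symmetry. The spatial slice is smooth, connected, and compact apart from one asymptotic end. Its boundary $\alpha=0$ is a non-degenerate horizon of temperature $T$, with any topology and any number of components. The sphere may shrink smoothly on an axis $\rho=0$. The entropy is the horizon area divided by $4G_D$.

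The only dynamical assumption is $R_{ab}v^av^b\ge0$ for null $v$. This holds in two-derivative ten- and eleven-dimensional supergravity in the Einstein frame, and for minimally coupled scalars with any potential.

Let $u$ be the least time that light needs to reach a point from infinity. It is the distance in the optical metric, which is the spatial metric divided by $\alpha^2$. We call its minimizing geodesics *rays*, label them by $y\in X$, and end each one where it stops minimizing. The rays cover the slice up to a set of measure zero, and they generate the light sheet $t=u$. A dot denotes $d/du$ along a ray.

Define $z(u,y)$ by writing the area element of a level set of $u$ as $4G_DS_0\,z^{-n}dy$. Here $dy$ is the probability measure proportional to $\ell^n\,d{\rm vol}_X$, and $\langle\cdot\rangle$ denotes the average over it. In the vacuum $z=\tan u$. We require, for some $\epsilon>0$,

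$$z=\tan u\,\big(1+O(u^{n-1+\epsilon})\big),\qquad w=\sec^2u-\mu u^{N}+O(u^{N+\epsilon}), \tag{7}$$

uniformly in $y$ and with the corresponding estimates for one $u$-derivative.

This is the usual fall-off without sources. An operator of dimension $\Delta$ focuses the rays at order $u^{2\Delta}$, and unitarity gives $2\Delta>n-1$ for an interacting operator. The constant $\mu$ is independent of $y$ because massive gravitons decay faster than $u^N$. The holographic dictionary [13] gives the energy above the vacuum and the pressure as

$$E=\frac{nS_0}{4\pi}\,\mu,\qquad pV=\frac En. \tag{8}$$

### 2.2. Focusing

On each ray define

$$\zeta=\int_0^uw\,du,\qquad g=\frac{dz}{d\zeta}.$$

The affine parameter of the null generator $v$ satisfies $d\lambda=\alpha^2du=\rho^2d\zeta$. In this subsection a prime denotes $d/d\lambda$.

The expansion is $\vartheta=-nz'/z$. The null second fundamental form has $n$ eigenvalues $\rho'/\rho$ along the sphere and a remaining block $B_X$. Raychaudhuri's equation is therefore

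$$\vartheta'=-n(\rho'/\rho)^2-{\rm tr}B_X^2-R_{vv}.$$

Differentiating $g=-\rho^2z\vartheta/n$ gives

$$g'=\rho^2z\left[\Big(\frac{\rho'}{\rho}-\frac{\vartheta}{n}\Big)^2+\frac{{\rm tr}B_X^2+R_{vv}}{n}\right]\ge0. \tag{9}$$

By (7), $g$ starts at one. Hence

$$g\ge1,\qquad \zeta\le z\le g\zeta. \tag{10}$$

Estimates of this type are familiar in weighted and substatic comparison geometry [14]. There the exponent is set by the total dimension. Here it is $n$, whatever the dimension of $X$, and this allows the uniform black hole to saturate our bounds.

Let $z_*\le\infty$ be the final value of $z$ on a ray. Put $s=z_*^{-n}$ if the ray minimizes for all $u$, and $s=0$ otherwise. As $u\to\infty$, the level sets enclose the horizon and lie in an arbitrarily thin collar of it. Their limiting area is thus at least the horizon area, and monotone convergence gives

$$S\le S_0\langle s\rangle. \tag{11}$$

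On a ray with $s>0$, the integral $\int w\,du\le z_*$ is finite, so $\liminf w=0$.

### 2.3. A comparison with the vacuum

The warped product formulas give, in an orthonormal frame, $R_{\hat t\hat t}=\Box\log\alpha$ and $R_{\hat\theta\hat\theta}=(n-1)/\rho^2-\Box\log\rho$. The null energy condition along the sphere is therefore

$$\Box\log w+\frac{2(n-1)}{\rho^2}=16\pi G_D(\varrho+p_\perp)\ge0. \tag{12}$$

Here $\varrho$ is the bulk energy density and $p_\perp$ is the pressure along the sphere. We now show that (10) and (12) imply

$$w\le\sec^2u\qquad\text{for}\quad u<\pi/2. \tag{13}$$

For large $c$ one has $\rho/\alpha\ge c^{-1}\cos(c^2u)$ on the region $u\le\pi/2c^2$. Take the least $c\ge1$ with this property, and suppose $c>1$. Then equality holds at some point with $u>0$. This point is not on the axis, because along a ray $\rho/\alpha$ vanishes there with slope at most one, whereas the barrier has slope $c$. So $\log(w/w_c)$, with $w_c=c^2\sec^2(c^2u)$, has a local maximum equal to zero.

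Along a ray to this point $\zeta\le\tan(c^2u)$. By (10), $\dot z/z\ge w\cot(c^2u)$. At the maximum it follows that

$$\alpha^2\Box\log w_c=\Big(\partial_u^2-n\frac{\dot z}{z}\partial_u\Big)\log w_c\le-2(n-1)c^2w<\alpha^2\Box\log w,$$

which is impossible at a maximum. If the point lies on the cut locus, one replaces $u$ by a smooth upper support function, as in Calabi's form of the maximum principle [15]. Hence $c=1$, which is (13).

## 3. The Casimir energy and a first entropy bound

### 3.1. The Euler relation

We integrate (12) over the slice with the measure $\alpha\,d{\rm vol}$. In units of $4G_DS_0$ this measure is $\rho^2z^{-n}d\zeta\,dy$.

By (7), the outward flux of $\alpha\nabla\log w$ near infinity is

$$-\langle z^{-n}\dot w/w\rangle=N\mu-2\langle z^{1-n}\rangle+o(1).$$

The horizon contributes $-4\pi TS/S_0$. The axis contributes nothing, since the flux through a small tube around it scales as $\rho^{n-1}$. The divergent part of the flux combines with the curvature term of (12) into

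$$U\equiv\lim_{\zeta\to0}\Big(z^{1-n}-(n-1)\int_\zeta^{\zeta_*}z^{-n}d\zeta\Big)=z_*^{1-n}+(n-1)P, \tag{14}$$

where

$$P=\int_0^{z_*}\nu\,z^{-n}dz,\qquad \nu=1-\frac1g\ge0.$$

The integral $P$ converges by (7). Using (8), the integrated equation becomes

$$E+pV-TS-E_\Phi=\frac{S_0}{2\pi}\langle U\rangle,\qquad E_\Phi=\int\alpha(\varrho+p_\perp)\,d{\rm vol}. \tag{15}$$

The term $E_\Phi$ vanishes for neutral scalars, and for fluxes that lie in the base or contain $dt\wedge{\rm vol}(S^n)$. We call such states neutral. For Maxwell fields and charged scalars, Gauss's law turns $E_\Phi$ into the usual product $\Phi Q$ of potential and charge, which is then to be subtracted in (1). In general we define $E_C$ as $n$ times the left side of (15), so that

$$E_C=\frac{nS_0}{2\pi}\langle U\rangle,\qquad U\ge s^{1-1/n}. \tag{16}$$

By (11), the Casimir energy is positive. This sign was assumed in [1], and it is the one conjectured for the thermal effective action in [16].

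### 3.2. The energy as a sum over rays

Let $\chi(u,w)$ be a Lipschitz function, non-decreasing in $w$, with $0\le\chi\le\min(1,w)$. Suppose that $h=1-\chi$ is $O(u^N)$ on the solution. Multiply (12) by $\chi$ and integrate by parts as before. The horizon term now vanishes.

The product $\nabla\log w\cdot\nabla\chi$ has a part along the rays and a transverse part. Since $u$ has no transverse gradient, the transverse part is $(\partial_w\chi)|\nabla_\perp w|^2/w\ge0$. Dropping it gives

$$N\mu\ge\langle J\rangle,\qquad J=2U+\int z^{-n}\big[-w_\zeta h_\zeta+2(n-1)h\big]d\zeta, \tag{17}$$

where subscripts denote total derivatives along the ray. The geometry of $X$ has disappeared, and it remains to bound $J$ on each ray separately.

We shall often use

$$K\equiv\int z^{-n}h_\zeta^2\,d\zeta,\qquad h^2\le\frac{z^N}{N}K, \tag{18}$$

which follows from Cauchy–Schwarz and $d\zeta\le dz$. For our choices of $\chi$, $J=+\infty$ if $K=\infty$, so we may take $K$ finite. On a ray with $s>0$ the function $h$ then has a final value, and this value is one because $\liminf w=0$. Thus $K\ge Ns^{1+1/n}$ on every ray.

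### 3.3. A bound at all energies

Choose $\chi=\min(1,w)$. Then $J\ge2U+K$, and so

$$\mu\ge\frac2N\langle U\rangle+\langle s^{1+1/n}\rangle.$$

The square root of the Cardy formula now comes from the Cauchy–Schwarz inequality on $X$:

$$\langle s\rangle^2\le\langle s^{1-1/n}\rangle\langle s^{1+1/n}\rangle\le\langle U\rangle\Big(\mu-\frac2N\langle U\rangle\Big).$$

With (8), (11) and (16), this is (3). Maximizing over $E_C$ gives $S\le\sqrt{N/2}\,S_B$.

For $n=3$ one can do better by keeping the last term of (17). Let $\mathcal G=\frac{16}{5}h^2z^{-4}+\frac{32}{15}h^{3/2}z^{-3}$. Since $g\ge1$,

$$h_\zeta^2+4h-z^3\mathcal G_\zeta\ge\Big(h_\zeta-\frac{16h}{5z}-\frac{8\sqrt h}{5}\Big)^2+h\Big(\frac{8\sqrt h}{5z}-\frac65\Big)^2\ge0.$$

Hence $J\ge\frac{16}{5}s^{4/3}+\frac{32}{15}s+2s^{2/3}\ge\frac{64}{9}s$, where the last step uses the arithmetic–geometric mean inequality. Therefore

$$S\le\tfrac98\,S_B\qquad(n=3). \tag{19}$$

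### 3.4. States that are uniform on $X$

If $z$ and $w$ depend only on $u$, as they do when $X$ is a point, then (4) holds in the whole range $E_C\le E$.

The first step is the argument of [8]. Integrating (12) inward gives $-g\,w_z\le N\mu z^n-2z$. The right side changes sign once, from negative to positive, and $g$ is non-decreasing. Let $g_1\ge1$ be the value of $g$ at the sign change. Integrating up to the horizon $z=1/r$ gives $g_1\le\mu r^{-N}-r^{-2}$, so $\mu\ge r^N+r^{n-1}$.

By (16), $U\ge r^{n-1}$. For $U\le\mu/2$ it follows that

$$U(\mu-U)\ge r^{n-1}(\mu-r^{n-1})\ge r^{2n},$$

which is (4).

## 4. The exact bound

The argument of section 3.4 fails for a general solution, because (12) cannot be integrated along one ray. Instead we prove that there is an $r_n>1$, depending only on $n$, such that every solution obeys

$$\mu\ge\big\langle\,2rs-(r^2-1)\,s^{1-1/n}\,\big\rangle\qquad\text{for all}\quad r\ge r_n. \tag{20}$$

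### 4.1. A comparison black hole

Fix $r$ and put $k=1/r^2$. In sections 4.1–4.3 we rescale $u,z,\zeta$ by the factor $r$, and define $s,U,P,K,J$ with the rescaled variables. Then $J$ is divided by $r^N$, and the terms $2U$ and $2(n-1)h$ in (17) acquire a factor $k$. It suffices to show, on each ray and for small $k$, that

$$J\ge J_0\equiv N\big[2s-(1-k)s^{1-1/n}\big]. \tag{21}$$

Below, $C$ denotes constants that depend only on $n$.

In these variables the uniform black hole of radius $r$ has

$$w_0(x)=1+kx^2-(1+k)x^N=W(x)(1-x^N),$$

$$W=1+k\omega,\qquad \omega=\frac{x^2-x^N}{1-x^N}.$$

Note that $0\le\omega\le1$ for all $x\ge0$. Define $x(u)\in[0,1)$ by $\dot x=w_0(x)$ and $x(0)=0$. Then $\dot W=k\beta W$, where

$$\beta=(1-x^N)\frac{d\omega}{dx}=2x-Nx^n(1-\omega),\qquad 0\le\beta\le2x. \tag{22}$$

The lower bound follows from $\int_x^1t^ndt\ge x^{n-1}\int_x^1t\,dt$. Differentiating (22) gives

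$$\Pi\equiv2(n-1)+(1-x^N)\frac{d\beta}{dx}-\frac{n\beta}{x}=x^n\big(\beta+2(n-1)x\big)\ge0. \tag{23}$$

Unless another argument is shown, $W$, $\omega$ and $\beta$ are evaluated at $x(u)$.

Our test function is

$$\chi=\min(1,\,w/W).$$

Where $h>0$ one has $w=W\chi$, and therefore $w_\zeta=-Wh_\zeta+k\beta$. This gives

$$J=2kU+\int z^{-n}\big[Wh_\zeta^2-k\beta h_\zeta+2(n-1)kh\big]d\zeta. \tag{24}$$

The comparison coordinate $x$ evolves by

$$\chi\,x_\zeta=\gamma\,(1-x^N),\qquad \gamma=\min(1,W/w). \tag{25}$$

Here $\gamma=1$ wherever $h>0$, and everywhere

$$1-\gamma\le Cx^N. \tag{26}$$

For $x\ge\frac12$ this is trivial. For $x\le\frac12$, use (13), which now reads $w\le\sec^2(\sqrt k\,u)$. Since $u=\int_0^xdt/(1+kt^2)+O(x^{N+1})$, both this upper bound and $W$ equal $1+kx^2+O(x^N)$, uniformly for $k\le1$.

### 4.2. Rays that end far from the comparison horizon

We first show that on every ray

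$$J\ge(1-8k)K+kU. \tag{27}$$

Write $h_\zeta=(h\chi)_\zeta+2hh_\zeta$ in the middle term of (24), and integrate the first piece by parts. Using (23), (25), $W\ge1$ and $\chi\le1$, one finds

$$\begin{aligned}J\ge{}&2kU+K-k\big[z^{-n}\beta h\chi\big]_{z_*}\\&+k\int z^{-n}\Big[-2\beta hh_\zeta+n\beta h\Big(\frac1x-\frac1z\Big)-n(g-1)\frac{\beta h\chi}{z}\Big]d\zeta.\end{aligned} \tag{28}$$

Let $\xi=x-z$, with positive part $\xi_+$, and let $\bar h$ be the running maximum of $h$. Clearly $\xi_+=0$ for $z\ge1$. For $z\le1$ we claim $\xi_+\le2\bar h$. This is trivial if $\bar h\ge\frac12$, and otherwise it follows from $x_z\le1/\chi\le1+2\bar h$. So (18) and (22) give

$$h\xi_+\le\frac{2z^N}{N}K,\qquad \beta h\chi\le\frac z2+2h\xi_+.$$

The negative terms in (28) can now be bounded.

1. The endpoint term costs at most $\frac12kz_*^{1-n}+4kK/N$.

2. One has $2\beta h|h_\zeta|\le2h_\zeta^2+\frac12\beta^2h^2$. The first part costs $2kK$. The second costs at most $4kK/N$ on $z\le2$. On $z\ge2$ it is absorbed by $n\beta h(1/x-1/z)\ge\beta h$.

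3. On $z\le2$ use $\beta(1/x-1/z)\ge-2\xi_+/z$. Since $(g-1)d\zeta=\nu\,dz$ and $d\zeta+\nu\,dz=dz$, the last two terms of the integral together cost at most
$$\tfrac12nkP+2nk\int_0^{\min(1,z_*)}z^{-N}h\xi_+\,dz\le\tfrac12nkP+\frac{4nk}{N}K.$$

The total loss is at most $(6+4/N)kK+kU$, because $n/2\le n-1$. This proves (27).

For $s=0$, (21) follows at once. For $s>0$, inserting $K\ge Nz_*^{-N}$ gives

$$J-J_0\ge Nz_*^{-N}\big[(1-z_*)^2-8k-kz_*^2\big].$$

This is strictly positive when $|z_*-1|\ge\frac12$ and $k<1/41$.

### 4.3. Rays that end near the comparison horizon

There remain the rays with $s>0$ and $\frac12\le z_*\le\frac32$. We use $z$ as the parameter and put

$$f=h-z^N,\qquad \|f\|^2=\int_0^{z_*}z^{-n}f_z^2\,dz.$$

The running maximum $\bar f$ of $|f|$ obeys $\bar f^2\le z^N\|f\|^2/N$.

**An identity for $J$.** One integration by parts, with (14) and $h(z_*)=1$, turns (24) into

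$$J=\int z^{-n}\big[gWh_z^2+k(2z-\beta)h_z+2(n-1)k\nu\chi\big]dz.$$

Let $Y=2(x-z)-N(1-\omega)(x^n-z^n)$, so that $|Y|\le C|\xi|$. Equations (22) and (25) give

$$Wh_z+k(2z-\beta)=N(1+k)z^n+Wf_z-kY,$$

$$Wf_z-kY=\frac{d}{dz}\big[w_0(z)-W\chi\big]-k\beta\Big(1-\frac\gamma g\Big).$$

Multiply the first line by $z^{-n}h_z=N+z^{-n}f_z$ and integrate, using the second line. The result is

$$\begin{aligned}J={}&N(1+k)+Nw_0(z_*)+\int z^{-n}f_z(Wf_z-kY)\,dz\\&+\int\Big[(g-1)Wz^{-n}h_z^2+2(n-1)k\nu z^{-n}\chi-Nk\beta\Big(1-\frac\gamma g\Big)\Big]dz.\end{aligned}$$

The terms without an integral satisfy

$$J_0-N(1+k)-Nw_0(z_*)=Nz_*^{-N}\big[W(z_*)(1-z_*^N)^2-(1-z_*)^2\big].$$

In our range, $(1-z_*)^2\ge c_n(1-z_*^N)^2$ for some $0<c_n<1$. Since $f(z_*)=1-z_*^N$, the right side is at most $(1+k-c_n)\|f\|^2$. Using also $g-1\ge\nu$, $\beta\le2$ and $1-\gamma/g\le\nu+(1-\gamma)$, we arrive at

$$\begin{aligned}J-J_0\ge{}&(c_n-k)\|f\|^2-k\int z^{-n}f_zY\,dz-2Nk\int(1-\gamma)\,dz\\&+\int\nu\big[z^{-n}h_z^2+2kz^{-n}\chi-2Nk\big]dz.\end{aligned} \tag{29}$$

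**The drift of $x$ relative to $z$.** We claim that

$$-C\bar f-\int_0^z\nu\,dz\le\xi\le C\bar f. \tag{30}$$

Fix the point, and with it the value of $\bar f$. If $\bar f\ge\frac14$ there is nothing to prove, since $|\xi|\le2$. Otherwise write (25) as

$$x_z=\frac\gamma g\Big[1+\frac{f-(x^N-z^N)}{\chi}\Big].$$

For $z\le\frac12$ one has $\chi\ge\frac12$. The bracket is then at most $1+2\bar f$ where $\xi>0$, and at least $1-2\bar f$ where $\xi<0$.

For $z\ge\frac12$ one has $|x^N-z^N|\ge2^{-n}|\xi|$. The bracket is then at most one where $\xi\ge2^n\bar f$, and at least one where $\xi\le-2^n\bar f$.

The prefactor $\gamma/g$ never exceeds one, which gives the upper bound in (30). Where $\xi<0$, the prefactor is at least $1-\nu-C\bar f$. Indeed $\gamma<1$ requires $h=0$, and there (26) gives $1-\gamma\le Cz^N=C|f|$. This gives the lower bound.

Since $(\int_0^z\nu\,dz)^2\le z^NP$, equation (30) implies

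$$\int z^{-n}\xi^2dz\le C\big(\|f\|^2+P\big). \tag{31}$$

**The three integrals in (29).**

1. By (31) and Cauchy–Schwarz, the first costs at most $Ck\|f\|^2+\frac12kP$.

2. The second is supported where $h=0$. On this set $f_z=-Nz^n$ almost everywhere, and $1-\gamma\le C(z^n+\xi_+^2)$ by (26). With (30), it costs at most $Ck\|f\|^2$.

3. In the third, for $k\le\frac19$, use $h_z^2\ge9k\big(\frac12N^2z^{2n}-f_z^2\big)$ and $\chi\ge\frac34-z^N-f^2$. Because
$$\tfrac92N^2z^n+\tfrac12z^{-n}\ge3N\ge2N+2z,$$
the bracket is at least $kz^{-n}(1-9f_z^2-2f^2)$. The integral is therefore at least $kP-Ck\|f\|^2$.

Altogether,

$$J-J_0\ge(c_n-Ck)\|f\|^2+\tfrac12kP. \tag{32}$$

We choose $r_n$ so that $k\le r_n^{-2}$ implies $k<1/41$ and $Ck<c_n$. This completes the proof of (21), and hence of (20).

### 4.4. The Cardy–Verlinde bound and its saturation

Return to the original variables. Equations (11), (16) and (20) give

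$$2r\,S/S_0\le\mu+(r^2-1)\langle U\rangle.$$

Choose $r^2=\mu/\langle U\rangle-1=2E/E_C-1$. This is allowed when $E_C\le\theta_nE$, with $\theta_n=2/(1+r_n^2)$. The result is $S\le S_0\sqrt{\langle U\rangle(\mu-\langle U\rangle)}$, which is (4).

For statement (iii), insert into (20) the tangent line bound $s^{1-1/n}\le r^{n-1}/n+(n-1)s/nr$. This gives

$$E-T_rS\ge\frac{S_0}{4\pi}\big(r^{n-1}-r^{n+1}\big),\qquad T_r=\frac{1}{4\pi}\Big((n+1)r+\frac{n-1}{r}\Big). \tag{33}$$

Here $T_r$ is the temperature of the uniform black hole of radius $r$, and the right side is its free energy. For $r\ge r_n$, no solution has lower free energy at that temperature, and none has larger entropy at that energy.

Suppose equality holds in (4) or (33). Then almost every ray saturates (21). By section 4.2 and (32), such a ray either has $s=0$ or has $f=P=0$. In the second case $s=r^n$, and (30) gives $w=w_0(x(u))$.

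Let $\eta$ be the measure of the rays of the second kind. It is positive since $S>0$. Equality in (20) gives $\mu=\eta(r^N+r^{n-1})$, whereas (7) on any one of these rays gives $\mu=r^N+r^{n-1}$. Hence $\eta=1$.

By continuity $g=1$ on all rays, and (9) forces $B_X=0$ and $\rho'/\rho=-z'/z$. So the internal metric and $\rho z$ keep their asymptotic values along each ray. The solution is the uniform black hole, and (ii) and (iii) are proved.

## 5. Consequences for the cosmological bounds

Let the CFT fill a closed FRW universe of radius $R(t)$, with Newton constant $G$ and Hubble parameter $H>0$. As in [1] we neglect the vacuum energy and the conformal anomaly, so that $S$, $ER$, $E_CR$ and $TR$ are constant. Verlinde's variables are

$$S_H=\frac{(n-1)HV}{4G},\qquad E_{BH}=\frac{n(n-1)V}{8\pi GR^2},\qquad T_H=-\frac{1}{2\pi H}\frac{dH}{dt}.$$

In terms of them the FRW equations read [1]

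$$S_H=\frac{2\pi R}{n}\sqrt{E_{BH}(2E-E_{BH})},\qquad E_{BH}=n(E+pV-T_HS_H).$$

He postulated $E_C\le E_{BH}$ and drew its consequences from the equality (2). They now follow for every state of our class with $E_C\le\theta_nE$.

For $HR\ge1$ one has $E_C\le E_{BH}\le E$, and the right side of (4) increases with $E_C$ in this range. Hence $S\le S_H$. For a neutral state, (1) then gives $TS\ge T_HS_H$, and so $T\ge T_H$. For $HR\le1$, (4) gives $S\le S_B$.

The converse is special to the uniform black hole. In any other state, $S<S_H$ at the moment when $E_C=E_{BH}$. The Hubble bound then permits an earlier period that the Casimir bound excludes. Thus the Casimir bound is the stronger of the two, and the uniform black hole is the only state that saturates both at once.

## 6. Summary and outlook

We have derived the Cardy–Verlinde formula as an entropy bound in the full higher-dimensional geometry, without truncating the Kaluza–Klein modes. The results are collected in the table.

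| Statement | Range |
|---|---|
| $E_C>0$, the bound (3), and $S\le\sqrt{(n+1)/2}\,S_B$ | all energies |
| $S\le\frac98S_B$ | all energies, $n=3$ |
| The exact bound (4), saturated only by the uniform black hole | $E_C\le\theta_nE$ |
| The exact bound (4) for states uniform on $X$ | $E_C\le E$ |
| The uniform black hole dominates at fixed $E$ and at fixed $T$ | $r\ge r_n$ |

*Table 1: Bounds for static, homogeneous and isotropic states.*

One consequence is that no solution in this class with a non-uniform metric can describe a dominant ordered phase at high temperature. The entropically favored hair found in [17] uses a scalar–Gauss–Bonnet coupling and lies outside our assumptions.

Two limitations remain. The argument is classical and covers only smooth static states with the symmetry of $S^n$. Also, we have not evaluated $\theta_n$, and our estimates would give a small value. Some restriction on $r$ in (iii) is necessary, because localized black holes dominate at low energy [4]. It is natural to expect that (20) holds down to the Hawking–Page value $r=1$, which would give $\theta_n=1$ and $S\le S_B$ at every energy. We have not proved this.
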